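\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title{Generic singularities of projection varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projection variety is the image of a Richardson variety in a flag
variety $G/P$. Billey and Coskun asked for an explicit description of
its singular locus. For simply laced $G$ and arbitrary $P$, we
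characterize the components of the singular locus by a count of
reflections, and we prove that the singularity along each component is
the cone over a minuscule variety. This includes the Schubert and
Richardson varieties of types D and E and all positroid varieties. In
particular, rationally smooth points of these varieties are smooth. The
proof is uniform in the type and recognizes the cone by means of Mori
theory. For the remaining groups we determine the singular locus by a
numerical criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A {\em projection variety}, also called a projected Richardson variety,
is the image of a Richardson variety under the map $\pi:G/B\to G/P$.
Schubert varieties, Richardson varieties and positroid varieties all
belong to this class. Projection varieties are normal and have rational
singularities \cite{BC,KLS}. Billey and Coskun computed the singular
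loci of rank varieties in type A Grassmannians, and posed the problem
of describing the singular locus of a projection variety in an
arbitrary $G/P$ \cite[\S4]{BC}.

A full answer should locate the components of the singular locus and
identify the {\em generic singularities}, that is, the transversal
singularities at general points of these components. For Schubert
varieties of type A, the components were found in
\cite{BW,Cortez,KLR,Man1}. Their generic singularities are cones over
products of two projective spaces or over even-dimensional quadrics
\cite{Cortez,Man2}. Brion and Polo \cite{BP} treated Schubert varieties
in minuscule and cominuscule flag varieties. Local questions about
Richardson varieties reduce to questions about Schubert varieties
\cite{BC,KWY}, but projection creates new singularities
(Example~\ref{ex:triple}). For positroid varieties, Billey and Weaver
\cite{BWe} gave criteria for smoothness, and Fluegemann \cite{Fl}
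computed multiplicities at torus-fixed points.

In this paper, we answer both questions for every parabolic subgroup of
every simply laced group. We work over $\CC$. Let $W$ be the Weyl
group, let $X_u=\overline{BuB}/B$, and put
\[
\Pi(u,v)=\pi(X_u\cap w_0X_v)\qquad(u,v\in W).
\]
Write $P=LU$ for the Levi decomposition, and $\Phi_L$ and $\Phi_U$ for
the roots of the two factors. Given a pair $x=(x_1,x_2)\in W\times W$,
choose $z\in W_P$ so that $x_1z$ is shortest in its coset, and set
$\Pi_x=\Pi(x_1z,x_2z)$. Every projection variety has this form. Let
$N(x)$ be the disjoint union of three sets:
\begin{itemize}
\item the {\em left roots}, $\beta\in\Phi_U$ with $x_1\beta>0$;
\item the {\em right roots}, $\beta\in\Phi_U$ with $x_2\beta>0$;
\item the {\em middle roots}, $\beta\in\Phi_L$ with $x_1\beta>0$ and
$x_2\beta>0$.
\end{itemize}
If $\gamma\in N(x)$ has underlying root $\beta$, put
$r_\gamma x=(x_1,x_2s_\beta)$ when $\gamma$ is a right root and
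$r_\gamma x=(x_1s_\beta,x_2)$ otherwise. For a projection variety $\Pi$
containing $\Pi_x\neq\emptyset$, define
\[
E(x,\Pi)=\{\gamma\in N(x)\mid \Pi_{r_\gamma x}\subset\Pi\}.
\]
By Lemma~\ref{l:orbits}, these inclusions are comparisons in the Bruhat
order.

A {\em minuscule variety} is the closed orbit in the projectivization
of a minuscule representation of a semisimple group. Equivalently, it
is a Segre product of Grassmannians (including projective spaces),
even-dimensional quadrics, spinor varieties, Cayley planes $E_6/P_6$
and Freudenthal varieties $E_7/P_7$, each in its minimal embedding.

\begin{theorem}\label{main}
Let $G$ be simply laced and let $\Pi\subset G/P$ be a projection
variety.
\begin{enumerate}
\item The irreducible components of $\Pi^{sing}$ are the maximal
members of the set of non-empty $\Pi_x\subset\Pi$ that satisfy
\[
|E(x,\Pi)|>\dim\Pi-\dim\Pi_x .
\]
\item At a general point of such a component, $\Pi$ is analytically the
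product of a smooth germ and the germ at the vertex of the cone over a
minuscule variety $M$. The variety $M$ has dimension
$\dim\Pi-\dim\Pi_x-1$, and its torus-fixed points are indexed by
$E(x,\Pi)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
Let $G$ be simply laced. The generic singularities of an intersection
of general translates of projection varieties in $G/P$ are cones over
minuscule varieties. Every rationally smooth point of such an
intersection, and in particular of a projection variety, is smooth.
\end{corollary}

For Schubert varieties, the last assertion is Peterson's theorem; see
\cite{CK}. Both parts of Theorem~\ref{main} fail in type $B_2$
(Remark~\ref{r:B2}), and we do not classify generic singularities when
$G$ is not simply laced. The singular locus itself is determined for
every $G$ in Theorem~\ref{t:criterion}. That result is an adaptation of
the criteria of Kumar \cite{Kumar} and Brion \cite{Br1,Br2}.

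The group that acts transitively on $M$ need not be a subgroup of $G$,
and we do not exhibit it directly. We compare limits of tangent spaces
along torus-stable curves, a technique due to Peterson and developed by
Carrell and Kuttler \cite{CK}. The comparison shows that the weights of
these curves are arranged in parallelograms. It follows that a single
blow-up resolves the transversal singularity, and that the exceptional
divisor has nef tangent bundle. The same structure is inherited by the
variety of lines through a fixed point. A theorem of Occhetta, Sol\'a
Conde and Wi\'sniewski \cite{OSW} then gives homogeneity by induction.

In Section~\ref{s:slices}, we construct transversal slices and prove the
criterion valid in all types. Section~\ref{s:lines} contains the
homogeneity theorem, which is independent of flag varieties. In
Section~\ref{s:ADE}, we analyze isolated singularities of the slices
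and prove Theorem~\ref{main} and Corollary~\ref{c:main}.

\section{Transversal slices of projection varieties}\label{s:slices}

In this section $G$ is any simply connected semisimple group. We fix
$T\subset B\subset P$ and $L\supset T$. We write $\Phi$ for the root
system, $U_\beta$ for the root subgroups, and $W^P$ for the set of
shortest representatives of $W/W_P$.

We first replace projection varieties by orbit closures. This point of
view comes from the study of $B\times B$-orbits in group
compactifications \cite{Springer,LY,Rietsch}. Other local models, in
Kac--Moody flag varieties, are given in \cite{GKL,BH}.

Let $Z$ be the connected center of $L$. The group
\[
H=\{(p,q)\in P\times P\mid p^{-1}q\in ZU\}
\]
acts on $\XX=G/B\times G/B$. Its maximal torus is
$\TT=H\cap(T\times T)$. For $\beta\in\Phi$, let $\beta'$ and $\beta''$
be the characters of $\TT$ obtained from the two projections to $T$.
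They are equal if and only if $\beta\in\Phi_L$. The set of roots of $H$
is
\[
\Psi=\Phi_U'\sqcup\Phi_L\sqcup\Phi_U''.
\]
We regard $N(x)$ as a subset of $\Psi$, with the left roots in
$\Phi_U'$ and the right roots in $\Phi_U''$. It is the set of roots of
the stabilizer of the point
\[
e_x=(x_1^{-1}B,\,x_2^{-1}B).
\]
Let $\gamma\mapsto\bar\gamma$ denote restriction to the diagonal torus.
Choose a cocharacter of $Z$ that is positive on $\Phi_U$. Placing it in
the first or the second factor gives two linear functions $\deg_1$ and
$\deg_2$ on characters of $\TT$. On $\Psi$, the function $\deg_1$ is
positive on $\Phi_U'$ and zero elsewhere, and $\deg_2$ is positive on
$\Phi_U''$ and zero elsewhere.

Let $P$ act diagonally on $\XX$, and set
\[
Y(u,v)=P\cdot(X_{u^{-1}}\times X_{v^{-1}}),\qquad
\phi:G\to\XX,\quad \phi(g)=(g^{-1}B,\,g^{-1}w_0B).
\]
The map $\phi$ is smooth, and its image is the open $G$-orbit.

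\begin{lemma}\label{l:orbits}
\begin{enumerate}
\item The preimage of $\Pi(u,v)$ in $G$ is $\phi^{-1}Y(u,v)$.
\item Every $H$-orbit in $\XX$ contains a point $e_{(u,v)}$ with
$u\in W^P$, and then its closure is $Y(u,v)$. For arbitrary $u$ and
$v$, the variety $Y(u,v)$ is the closure of an $H$-orbit.
\item Suppose $\Pi_x\neq\emptyset$. Then $\Pi_x\subset\Pi(u,v)$ if and
only if $e_x\in Y(u,v)$, if and only if $x_1z\le u$ and $x_2z\le v$ for
some $z\in W_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $gpB\in X_u\cap w_0X_v$ if and only if
$p^{-1}\phi(g)\in X_{u^{-1}}\times X_{v^{-1}}$. This proves (1).

The set $Y(u,v)$ is irreducible, and it is closed because $P/B$ is
complete. It is $H$-stable because $ZU$ is normal in $P$ and contained
in $B$. Using $P$, we can move the first coordinate of any point to
$u^{-1}B$ with $u\in W^P$. This flag is fixed by $B\cap L$. Hence the
subgroup of $H$ generated by $U\times U$ and the diagonal $B\cap L$ is
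transitive on $Bu^{-1}B/B\times Bv^{-1}B/B$. Thus there are finitely
many orbits, and (2) follows.

If $\Pi_x\neq\emptyset$, then $He_x$ meets the open image of $\phi$,
which gives the first equivalence in (3). The set of $pB\in P/B$ with
$p^{-1}e_x\in X_{u^{-1}}\times X_{v^{-1}}$ is closed and $T$-stable. It
is non-empty exactly when it contains a fixed point $zB$. This is the
second equivalence.
\end{proof}

Fix $\Pi=\Pi(u,v)$, $Y=Y(u,v)$ and a non-empty $\Pi_x\subset\Pi$. Put
\[
E=E(x,\Pi),\qquad d=\dim\Pi-\dim\Pi_x.
\]
Taking products over $N(x)$ in a fixed order, define
\[
A=\Bigl(\prod_{\gamma\text{ left or middle}}U_{-\bar\gamma}\Bigr)x_1^{-1}B
\ \times\
\Bigl(\prod_{\gamma\text{ right}}U_{-\bar\gamma}\Bigr)x_2^{-1}B,
\qquad S=Y\cap A.
\]
Then $A$ is a $T\times T$-stable affine space with origin $e_x$. It has
coordinates $z_\gamma$, $\gamma\in N(x)$, where $z_\gamma$ has
$\TT$-weight $\gamma$. The roots $\bar\gamma$ all lie in the positive
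system
\begin{equation}\label{e:theta}
\Theta=\Phi_U\cup(\Phi_L\cap x_2^{-1}\Phi^+).
\end{equation}
Hence a one-parameter subgroup of $\TT$ contracts $A$ to the origin. No
two elements of $N(x)$ are proportional, so the $\TT$-stable curves in
$A$ are the coordinate axes. Let $V\subset A$ be the span of the axes
indexed by $E$.

\begin{proposition}\label{p:slice}
\begin{enumerate}
\item The variety $S$ is normal and irreducible of dimension $d$. At
each point $gP$ with $\phi(g)\in He_x$, the variety $\Pi$ is
analytically the product of $(S,0)$ and a smooth germ. These points
form a dense open subset of $\Pi_x$.
\item Every component of $\Pi^{sing}$ has the form $\Pi_x$. The variety
$\Pi_x$ is such a component if and only if $S^{sing}=\{0\}$.
\item The $\gamma$-axis lies in $S$ if and only if $\gamma\in E$. The
coordinate projection $p:S\to V$ is finite. It is an isomorphism if and
only if $S$ is smooth.
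\end{enumerate}
\end{proposition}

\begin{proof}
The tangent space of $G/B$ at $x_i^{-1}B$ is the sum of the root spaces
$\mathfrak g_{-\beta}$ with $x_i\beta>0$. The Lie algebra of $U\times U$
accounts for the summands with $-\beta\in\Phi_U$. For $\beta\in\Phi_L$,
the diagonal $\mathfrak g_{-\beta}$ accounts for the corresponding
summand if it occurs in just one factor, and spans a diagonal line if
it occurs in both. So $T_{e_x}A$ is a complement to the tangent space of
the orbit. The map $H\times A\to\XX$ is therefore smooth at
$(1,e_x)$, and everywhere by equivariance and contraction.

It follows that near any point of $He_x$ there is an analytic
submersion $\psi$ to $A$ with $\psi^{-1}(S)=Y$ and $\psi^{-1}(0)=He_x$.
The map $\phi$ sends cosets $gP$ into $H$-orbits. Hence the composite of
$\psi\phi$ with a local section of $G\to G/P$ is again a submersion,
and this gives the product structure. Since $\Pi$ is normal
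\cite{BC,KLS}, so is $S$ near $0$, and then everywhere by contraction.
Being connected, $S$ is irreducible. This proves (1). Part (2) follows
because $Y^{sing}$ is a union of $H$-orbits and $S^{sing}$ is
$\TT$-stable.

Let $\beta=\bar\gamma$. The root subgroup of $H$ attached to $\gamma$
fixes both coordinates of $e_x$. A nontrivial element of $U_{-\beta}$
lies in $U_\beta s_\beta TU_\beta$. Therefore the punctured
$\gamma$-axis lies in the orbit of $e_{r_\gamma x}$, which proves the
first claim of (3). A closed $\TT$-stable subset of $A$ of positive
dimension contains an axis, by Borel's fixed point theorem applied to
its weighted projectivization. Hence $p^{-1}(0)=\{0\}$, and $p$ is
finite by the graded Nakayama lemma. If $S$ is smooth, it is
equivariantly isomorphic to $T_0S$, so $T_0S=V$ and $p$ is an
isomorphism. The converse is clear.
\end{proof}

For a reduced word $w=s_1\cdots s_l$ with simple roots
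$\alpha_1,\dots,\alpha_l$, and for $a\in W$, put
\[
\epsilon(a,w)=\sum_{\substack{\sigma_j\in\{1,s_j\}\\ \sigma_1\cdots\sigma_l=a}}
\ \prod_{j=1}^l\frac{1}{\sigma_1\cdots\sigma_j\alpha_j}.
\]
This is the equivariant multiplicity of $X_w$ at $aB$ \cite{Kumar,Br1}.
We normalize it so that at a smooth point it is the reciprocal of the
product of the cotangent weights. Primes again indicate pullback along
the two projections $\TT\to T$.

\begin{theorem}\label{t:criterion}
Let $G$ be arbitrary and $u\in W^P$. The variety $\Pi(u,v)$ is smooth at
the general point of $\Pi_x$ if and only if
\[
\sum_{z\in W_P} z\left(
\frac{\epsilon\bigl((x_1z)^{-1},u^{-1}\bigr)'\,
\epsilon\bigl((x_2z)^{-1},v^{-1}\bigr)''}
{\prod_{\alpha\in\Phi_L^+}\alpha}\right)
=\prod_{\gamma\in E}\frac1\gamma\prod_{\gamma\in\Psi\setminus N(x)}\frac{-1}{\gamma}.
\]
The singular locus is the union of the $\Pi_x\subset\Pi(u,v)$ for which
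this identity fails.
\end{theorem}

\begin{proof}
The map $L\times^{B\cap L}(X_{u^{-1}}\times X_{v^{-1}})\to Y$ is proper
and $\TT$-equivariant. It is birational. Indeed, $X_{u^{-1}}$ meets
$Pu^{-1}B/B$ in $Bu^{-1}B/B$, which is a fiber of the natural map
$Pu^{-1}B/B\to P/B$, so a general first coordinate determines the point
of $P/B$. By the push-forward formula \cite[\S4.3]{Br1}, the left side
is the equivariant multiplicity of $Y$ at $e_x$. The second product on
the right is that of the orbit $He_x$. So the identity says that $S$
has equivariant multiplicity $\prod_{\gamma\in E}\gamma^{-1}$.

This holds if $S\cong V$. Conversely, if it holds, then $|E|=d$ by
comparing degrees. The finite map $p$ is then surjective, and it has
degree one by the push-forward formula. As $V$ is normal, $p$ is an
isomorphism.
\end{proof}

\section{Varieties whose torus-stable curves are lines}\label{s:lines}

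In this section $\TT$ is any torus, and $E$ is a finite set of
characters, no three of which lie on an affine line. Let $V$ be the
representation with one coordinate of each weight in $E$. The fixed
points of $\PP(V)$ are the coordinate points $[\gamma]$, and the
$\TT$-stable curves are the coordinate lines.

The {\em graph} of a smooth closed $\TT$-stable subvariety
$M\subset\PP(V)$ has the fixed points of $M$ as vertices and the
coordinate lines in $M$ as edges. The fixed locus of a subtorus in $M$
is smooth. Hence the tangent space at a vertex is spanned by the edges
through it.

\begin{theorem}\label{t:homog}
Let $\Gamma$ be a graph with vertex set $E$. Assume that whenever
$\eta$ and $\gamma'$ are distinct non-adjacent neighbors of $\gamma$, we
have $\eta+\gamma'-\gamma\in E$. Let $M\subset\PP(V)$ be a smooth
irreducible closed $\TT$-stable subvariety whose graph is an induced
subgraph of $\Gamma$. Then $M$ is a minuscule variety in its linear
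span.
\end{theorem}

We use two results about Fano manifolds. First, every contraction of a
Fano manifold with nef tangent bundle is a smooth morphism
\cite[Theorem 5.2]{DPS}, \cite[Theorem 4.4]{SW}. The second is the
following.

\begin{theorem}[Occhetta, Sol\'a Conde and Wi\'sniewski
{\cite[Theorem 1.1]{OSW}}]\label{t:OSW}
Let $M$ be a Fano manifold of Picard number one. Suppose that $M$ has a
complete, unsplit, dominating family of rational curves whose
evaluation morphism is smooth. If every fiber of the evaluation
morphism is rational homogeneous, then so is $M$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:homog}]
We show by induction on the dimension that $M$ is rational homogeneous.
A point needs no argument.

\smallskip
\noindent Step 1. {\em The variety $M$ is Fano and $T_M$ is nef.}
Let $\ell$ be the edge of $M$ joining $\gamma$ and $\gamma'$, and put
$\delta=\gamma'-\gamma$. The normal bundle of $\ell$ in $\PP(V)$ is a sum
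of copies of $\OO(1)$ indexed by the other elements of $E$. Decompose it
under $(\ker\delta)^\circ$. Each piece corresponds to a class modulo
$\QQ\delta$, and so has rank at most two. The subbundle $N_{\ell/M}$
decomposes accordingly.

A piece of $N_{\ell/M}$ of rank two is $\OO(1)^2$, and both of its
indices are common neighbors of $\gamma$ and $\gamma'$. A piece of rank
one points to a neighbor $\eta$ at $[\gamma]$ and to a neighbor
$\eta+k\delta$ at $[\gamma']$, and it has degree $1-k$. If $\eta$ is
adjacent to $\gamma'$ in $\Gamma$, then it is adjacent to $\gamma'$ in
the graph of $M$, so $k=0$. If it is not, then $k\ne0$. In that case
$\eta+\delta\in E$ by hypothesis, and it is the only other element of
the class, so $k=1$. Thus
\begin{equation}\label{e:normal}
N_{\ell/M}\cong\OO(1)^a\oplus\OO^b,
\end{equation}
where the summands $\OO(1)$ correspond to the common neighbors of
$\gamma$ and $\gamma'$ in $M$.

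On a projective $\TT$-variety, every curve is rationally equivalent to
an effective sum of $\TT$-stable curves \cite{FMSS}. Applied to $M$ and
to $\PP(T_M)$, this shows that $-K_M$ is ample and $T_M$ is nef.

\smallskip
\noindent Step 2. {\em Picard number at least two.}
Let $f:M\to M'$ be an elementary contraction. Call an edge {\em
vertical} if $f$ contracts it and {\em horizontal} otherwise. The
weights of a linearized line bundle at the ends of an edge differ by
its degree times the weight of the edge. Summing around a triangle
shows that its three edges are numerically equivalent. In particular, a
vertical and a horizontal edge never lie in a triangle.

By Step 1, the relative tangent bundle of $f$ is therefore trivial on
every horizontal edge. So $-K_{M/M'}$ has degree zero on horizontal
edges and positive degree on vertical ones. It defines a contraction
$g:M\to M''$. The map $g$ is smooth. Counting edges at a vertex shows
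that its fibers have the dimension of $M'$. No curve is contracted by
both $f$ and $g$, so each fiber $F$ of $g$ maps finitely onto $M'$.
Moreover $K_F=K_M|_F\equiv f^*K_{M'}|_F$, so this map is \'etale. Since
$M'$ is smooth and rationally connected, it is simply connected, and
$F\cong M'$. Hence $M\cong M'\times M''$.

The two factors are isomorphic to the fibers of $g$ and $f$ through a
vertex. An edge with both ends in one of these fibers has degree zero
on the pullback of an ample bundle, so it lies in the fiber. The graphs
of the two fibers are therefore induced subgraphs of $\Gamma$, and
induction applies to both.

\smallskip
\noindent Step 3. {\em Picard number one.}
Take an irreducible component of the variety of lines in $M$. It is a
complete unsplit family. Since $T_M$ is nef, all its members are free,
and its evaluation morphism $q$ is smooth and surjective. The fibers of
$q$ are connected because $M$ is simply connected. If they are points,
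then $M$ is a $\PP^1$-bundle, so $M=\PP^1$.

The fiber $C=q^{-1}([\gamma])$ is a smooth irreducible $\TT$-stable
subvariety of the space of lines through $[\gamma]$. We identify this
space with the hyperplane $z_\gamma=0$ of $\PP(V)$. The vertices of $C$
are neighbors $\gamma'$ of $\gamma$ in $M$. The tangent space at
$\gamma'$ is $H^0(\ell,N_{\ell/M}(-[\gamma]))$. By \eqref{e:normal}, it
is spanned by the directions of all common neighbors of $\gamma$ and
$\gamma'$ in $M$. So the graph of $C$ is an induced subgraph of
$\Gamma$, and $C$ is rational homogeneous by induction.

Rational homogeneous varieties are locally rigid \cite{Bott}. Hence the
fibers of $q$ are rational homogeneous over an analytic neighborhood of
each vertex. The closure of every $\TT$-orbit contains a vertex, so all
fibers are rational homogeneous. Theorem~\ref{t:OSW} completes the
induction.

\smallskip
\noindent Step 4. {\em The embedding.}
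Choose a maximal torus of $\operatorname{Aut}^\circ(M)$ containing the
image of $\TT$. Its stable curves are $\TT$-stable, so they are lines.
The highest weight of $H^0(M,\OO(1))$ therefore pairs to $0$ or $1$ with
every positive coroot; that is, it is minuscule. The dimension of this
representation is the number of vertices of $M$. The vertices are
linearly independent in $\PP(V)$, so $M$ is embedded in its span by the
complete linear system.
\end{proof}

\section{Singularities of simply laced projection varieties}\label{s:ADE}

We return to the notation of Section~\ref{s:slices} and assume that $G$
is simply laced, with all roots of squared length $2$. Write
$(\gamma,\eta)$ for the inner product of $\bar\gamma$ and $\bar\eta$. By
\eqref{e:theta}, we have $(\gamma,\eta)\ge-1$ on $N(x)$. For
$\gamma\ne\eta$ we have $(\gamma,\eta)\le1$, unless
$\{\gamma,\eta\}=\{\beta',\beta''\}$ for some $\beta\in\Phi_U$. In that
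case we call $\gamma$ and $\eta$ {\em twins}. In the rest of this
section, primes on $\gamma$ and $\eta$ merely distinguish elements of
$N(x)$.

\begin{lemma}\label{l:planes}
\begin{enumerate}
\item A plane through the origin contains at most three elements of
$N(x)$. If it contains three, they are of the form
$\alpha,\xi,\alpha+\xi$, and no two of them are twins. In particular, no
three elements of $N(x)$ lie on an affine line.
\item If $\alpha,\xi\in N(x)$ and $\alpha+\xi\in E$, then $S$ contains
the coordinate subspace indexed by $\alpha,\xi,\alpha+\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a plane contains at least three elements. They lie in an
open half-plane, so all but two of them are positive combinations of the
two extreme ones. No element of $\Psi$ has both $\deg_1$ and $\deg_2$
positive. So the elements lie in a single copy of $\Phi$, and (1) is a
property of simply laced root systems.

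In (2), suppose that none of the three roots is a right root. Let
$\theta=\alpha+\xi$. The corresponding subgroup of type $A_2$ sweeps out
a three-dimensional flag variety $\mathcal F$ through $x_1^{-1}B$. The
subgroup of $H$ generated by the three root subgroups fixes $e_x$, and
its orbit through $e_{r_\theta x}$ is dense in
$\mathcal F\times\{x_2^{-1}B\}$. So $Y$ contains this variety, which
contains the coordinate subspace. If none of the roots is a left root,
the same argument gives $\{x_1^{-1}B\}\times\mathcal F\subset Y$ with
$\mathcal F$ through $x_2^{-1}B$. Each point of the coordinate subspace
is moved into this variety by the diagonal $L$.
\end{proof}

From here until the proof of Theorem~\ref{main}, we assume that
$S^{sing}=\{0\}$.

\begin{definition}
Let $\Gamma$ be the graph on $E$ in which two roots are adjacent if
their axes lie in a common irreducible $\TT$-stable surface in $S$. Let
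$\tau_\gamma$ consist of $\gamma$ and its neighbors.
\end{definition}

\begin{lemma}\label{l:graph}
As $s$ tends to $0$ along the $\gamma$-axis, $T_sS$ tends to the
coordinate subspace indexed by $\tau_\gamma$. The graph $\Gamma$ is
regular of degree $d-1$, connected, and not complete.
\end{lemma}

\begin{proof}
Consider a plane of characters containing $\gamma$, and the subspace
$A'\subset A$ indexed by the elements of $N(x)$ in it. The intersection
$S\cap A'$ is the fixed locus of a subtorus. So it is smooth at $s$,
with tangent space $T_sS\cap A'$. By Lemma~\ref{l:planes}(1), an
irreducible $\TT$-stable subvariety of $A'$ is a coordinate subspace or
a surface $z_{\alpha+\xi}=c\,z_\alpha z_\xi$. Each of these is smooth,
and its tangent space at $0$ is spanned by the axes that it contains.
Any two of these axes lie in a $\TT$-stable surface inside it.
Conversely, every irreducible $\TT$-stable surface lies in a subspace
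of the form $A'$. Modulo the $\gamma$-axis, $T_sS$ is the direct sum of
the spaces $T_sS\cap A'$. This proves the first statement and shows that
$|\tau_\gamma|=d$.

Suppose that $\Gamma$ is complete. Then $p:S\to V$ is \'etale at $s$.
The preimage of the $\gamma$-axis is one-dimensional and $\TT$-stable,
so $s$ is the only point over $p(s)$. Thus $p$ has degree one and is an
isomorphism, contrary to our assumption.

Choose a cocharacter $\lambda$ that is positive on $N(x)$, and a
cocharacter $\mu$ for which
$h(\gamma)=\langle\mu,\gamma\rangle/\langle\lambda,\gamma\rangle$ is
injective on $E$. Suppose that $h$ is larger at all neighbors of
$\gamma$ than at $\gamma$. A positive multiple of $\mu-h(\gamma)\lambda$
then fixes $s$ and has nonnegative weights on $T_s^*S$. As $S$ is
irreducible, it has nonnegative weights on $\CC[S]$. Hence $\gamma$
minimizes $h$ on $E$. Every vertex is therefore joined to this minimum
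by a descending path.
\end{proof}

The next lemma compares the tangent spaces along two axes of one
surface. Let $\Sigma\subset S$ be an irreducible $\TT$-stable surface
containing the axes of $\gamma$ and $\gamma'$. The functions $z_\gamma$
and $z_{\gamma'}$ identify $\Sigma$ with $\CC^2$. Let $s$ be the point
$(1,1)$, and put $\delta=\gamma'-\gamma$.

\begin{lemma}\label{l:blocks}
The set $N(x)$ can be partitioned into blocks, each lying in a coset of
$\ZZ\gamma+\ZZ\gamma'$, so that $T_sS$ is the direct sum of its
intersections with the coordinate subspaces of the blocks. The blocks
outside the plane spanned by $\gamma$ and $\gamma'$ can be chosen to
have the following properties.
\begin{enumerate}
\item If $\eta$ and $\eta'$ lie in one block and
$\eta'-\eta=j\gamma'-i\gamma$ with $i,j>0$, then $i=j=1$.
\item If $\gamma$ and $\gamma'$ are twins and $\eta,\eta+\delta$ lie in
one block, then $(\gamma,\eta)=1$.
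\end{enumerate}
\end{lemma}

\begin{proof}
The group $\ker\gamma\cap\ker\gamma'$ fixes $s$, so the cosets of
$\ZZ\gamma+\ZZ\gamma'$ give a partition with the splitting property.
Suppose that (1) fails for it and that $\gamma,\gamma'$ are not twins.
Comparing lengths gives
\[
6\ge4-2(\eta,\eta')=2i^2+2j^2-2ij(\gamma,\gamma').
\]
So $(\gamma,\gamma')=1$ and, after exchanging the roles of the two pairs
if needed, $\eta'-\eta=2\gamma'-\gamma$. Pairing with $\gamma'$ gives
$(\eta',\gamma')-(\eta,\gamma')=3$. Hence $\eta'$ is the twin of
$\gamma'$, and $\bar\eta=\bar\gamma-\bar\gamma'$. Say $\gamma'$ is a
left root and $\eta'$ is a right root; the other case is the same.
Applying $\deg_2$ and then $\deg_1$ to $\eta=\eta'+\gamma-2\gamma'$
shows that $\eta$ is a right root and $\gamma$ is a left root. So the
partition needs refining only in two situations:
\begin{enumerate}
\item[(a)] $\gamma$ and $\gamma'$ are twins, with underlying root
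$\beta$;
\item[(b)] $\gamma$ and $\gamma'$ are left roots,
$\bar\gamma-\bar\gamma'\in\Phi_U$, and the pairs violating (1) consist
of right roots.
\end{enumerate}
In (a) put $D_1=D_2=(\ker\beta)^\circ\subset T$. In (b) put
$D_1=(\ker\bar\gamma\cap\ker\bar\gamma')^\circ$ and $D_2=T$. The torus
$D=D_1\times D_2$ preserves $A$ and fixes $s$. By the Bruhat
decomposition in type $A_1\times A_1$ or $A_2$, we have $s=h\,e_y$ for
some pair $y$ and some $h\in U\times U$ that centralizes $D$.

The subspace $T_{e_y}Y$ is $\TT$-stable. The only $\TT$-weights that can
be repeated in $T_{e_y}\XX$ are roots of $L$, occurring once in each
factor. Decompose $T_{e_y}\XX$ into $D$-eigenspaces, and for each
$\rho\in\Phi_L$ merge the eigenspaces of weights $(\rho|_{D_1},0)$ and
$(0,\rho|_{D_2})$. Then $T_{e_y}Y$ splits along the resulting
decomposition. Applying $h$, the same holds for $T_sY$, and so for
$T_sS=T_sY\cap T_sA$. We refine the partition accordingly.

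In (b), each right root is now a block by itself, so (1) holds. In (a),
the roots of $G$ with a given nonzero restriction to $D_1$ form a
$\beta$-string with at most two elements. A block is therefore contained
in a set $\{\rho,\rho+\gamma\}$, or in a set $\{\rho,\rho+\gamma'\}$, or
in a set $\{\rho,\rho+\gamma,\rho+\gamma'\}$ with $\rho\in\Phi_L$. This
gives (1). In (2) we get $\eta=\rho+\gamma$ with $\rho\in\Phi_L$, so
$(\gamma,\eta)=1$.
\end{proof}

\begin{lemma}\label{l:square}
Let $\eta$ and $\gamma'$ be distinct non-adjacent neighbors of $\gamma$.
Then $\eta+\gamma'-\gamma$ belongs to $E$ and is adjacent to both $\eta$
and $\gamma'$. Moreover $(\gamma,\eta)\ge0$.
\end{lemma}

\begin{proof}
We use the notation above. The sets $\tau_\gamma$ and $\tau_{\gamma'}$
agree within the plane spanned by $\gamma$ and $\gamma'$, where both
index the axes of the component of the fixed locus containing $\Sigma$.
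Take a block outside this plane, and let $K$ be its summand of $T_sS$.
Write the elements of the block as $\eta_0+i\gamma+j\gamma'$ for a fixed
$\eta_0$. For $a,b>0$, the corresponding summand at the point
$(t^a,t^b)\in\Sigma$ is obtained from $K$ by multiplying the coordinates
by $t^{ai+bj}$. Its limit as $t\to0$ is the initial subspace of $K$ for
these weights. By Lemma~\ref{l:graph}, the limit is indexed by the part
of $\tau_\gamma$ in the block when $b\gg a$, and by the part of
$\tau_{\gamma'}$ when $a\gg b$.

By Lemma~\ref{l:blocks}(1), the order of the weights changes only at
$a=b$. There the ties are among pairs $\{\xi,\xi+\delta\}$. So the
initial subspace at $a=b$ is a direct sum of subspaces of the
corresponding coordinate planes and of the remaining axes. The limits
on the two sides differ exactly in those planes where this subspace is
a line other than an axis. Such a line tends to the $\xi$-axis for $b>a$
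and to the $(\xi+\delta)$-axis for $a>b$.

Since $\eta\in\tau_\gamma\setminus\tau_{\gamma'}$, we conclude that
$\eta+\delta$ lies in $\tau_{\gamma'}$ and in the block of $\eta$.
Exchanging $\eta$ and $\gamma'$ shows that it also lies in $\tau_\eta$.
The image of $\eta+\gamma'-\gamma$ has squared length $2$, so
\[
(\gamma,\eta)+(\gamma,\gamma')=2+(\eta,\gamma')\ge1.
\]
This gives $(\gamma,\eta)\ge0$ unless $\gamma$ and $\gamma'$ are twins.
In that case Lemma~\ref{l:blocks}(2) applies.
\end{proof}

\begin{lemma}\label{l:indec}
No element of $E$ is the sum of two elements of $N(x)$.
\end{lemma}

\begin{proof}
We first show that $\tau_\gamma\ne\tau_{\gamma'}$ for adjacent $\gamma$
and $\gamma'$. By Lemma~\ref{l:graph}, there is a vertex $\zeta$ at
distance two from $\gamma$. If $\tau_\gamma=\tau_{\gamma'}$, the common
neighbors of $\gamma$ and $\zeta$ are also the common neighbors of
$\gamma'$ and $\zeta$. By Lemma~\ref{l:square}, this non-empty finite
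set is stable under both $\eta\mapsto\gamma+\zeta-\eta$ and
$\eta\mapsto\gamma'+\zeta-\eta$. It is then stable under translation by
$\gamma'-\gamma$, which is impossible. Since $\Gamma$ is regular, the
last assertion of Lemma~\ref{l:square} now shows that adjacent roots
always have nonnegative inner product.

Suppose that $\theta=\alpha+\xi\in E$ with $\alpha,\xi\in N(x)$. By
Lemma~\ref{l:planes}(2), the roots $\alpha,\xi,\theta$ are pairwise
adjacent. Choose $\eta\in\tau_\xi\setminus\tau_\theta$.
Lemma~\ref{l:square} at the vertex $\xi$ gives $\eta+\alpha\in E$. By
Lemma~\ref{l:planes}(2) again, $\eta$ is adjacent to $\alpha$. Now
$\eta$ and $\theta$ are non-adjacent neighbors of $\alpha$, so
$\eta+\theta-\alpha=\eta+\xi\in E$. Hence $(\xi,\eta)=-1$, although
$\xi$ and $\eta$ are adjacent.
\end{proof}

\begin{lemma}\label{l:chart}
For $\gamma\in E$, the ring $\CC[S][z_\gamma^{-1}]$ is the polynomial
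ring over $\CC[z_\gamma^{\pm1}]$ in the variables $z_\eta$, where $\eta$
runs over the neighbors of $\gamma$.
\end{lemma}

\begin{proof}
We construct a cocharacter $\nu$ that vanishes on $\gamma$ and is
positive on the rest of $N(x)$. By the symmetry between the two factors,
we may assume that $\gamma$ is a left or middle root. Put
$\beta=\bar\gamma$ and $y=r_\gamma x=(x_1s_\beta,x_2)$. The left and
middle roots of $N(x)$ are the $\rho\in\Theta$ with $x_1\rho>0$. Those
of $N(y)$ are the $\rho\in\Theta$ with $x_1s_\beta\rho>0$.

We claim that for each $\eta\in N(x)\setminus\{\gamma\}$, either $\eta$
or $\eta-\gamma$ lies in $N(y)$. Suppose $\eta\notin N(y)$. Then $\eta$
is not a right root, and $x_1s_\beta\bar\eta<0$. This forces
$s_\beta\bar\eta=\bar\eta-\beta$, so $x_1(\beta-\bar\eta)>0$. By
Lemma~\ref{l:indec}, $\beta-\bar\eta\notin\Theta$. Hence
$\bar\eta-\beta\in\Theta$, and
$x_1s_\beta(\bar\eta-\beta)=x_1\bar\eta>0$. This proves the claim.

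Some cocharacter is positive on $N(y)\cup\{\gamma\}$, because the
underlying roots lie in $\Theta$. Another is positive on
$N(y)\cup\{-\gamma\}$: take one that is positive on
$s_\beta x_1^{-1}\Phi^+$ in the first copy of $\Phi$, and add a large
multiple of $\deg_2$. A positive combination $\nu$ of the two vanishes
on $\gamma$. By the claim, it has the required property.

Thus $\nu$ defines a nonnegative grading of $\CC[S][z_\gamma^{-1}]$ with
degree zero part $\CC[z_\gamma^{\pm1}]$. By Lemma~\ref{l:graph}, the
functions $z_\eta$, $\eta\in\tau_\gamma$, are local coordinates at every
point of the punctured axis. By the graded Nakayama lemma they generate
the ring together with $z_\gamma^{-1}$. They are algebraically
independent since $|\tau_\gamma|=d$.
\end{proof}

\begin{proposition}\label{p:blowup}
The blow-up $\widetilde S$ of $S$ along the ideal
$(z_\gamma)_{\gamma\in E}$ is smooth. Its exceptional divisor is a smooth
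irreducible subvariety $M\subset\PP(V)$ with graph $\Gamma$ and normal
bundle $\OO(-1)$.
\end{proposition}

\begin{proof}
Fix $\gamma\in E$ and $\zeta\in E\setminus\tau_\gamma$. Expand $z_\zeta$
by Lemma~\ref{l:chart}, and let $z_\gamma^k\prod z_\eta^{n_\eta}$ be a
monomial that occurs. We claim that its total degree $m=k+\sum n_\eta$
is at least one.

Let $n$ be the sum of the $n_\eta$ over the neighbors that are not twins
of $\gamma$. Pairing the equation $\zeta=k\gamma+\sum n_\eta\eta$ with
$\gamma$ gives
\[
-1\le(\zeta,\gamma)\le2m-n.
\]
So $m\ge1$ if $n\ge2$. The case $n=0$ is excluded by
Lemma~\ref{l:planes}(1). It remains to exclude $n=1$ and $m=0$. The
monomial is then $z_\eta/z_\gamma$, or
$z_\eta z_{\gamma'}^j/z_\gamma^{j+1}$ with $j>0$ and $\gamma'$ the twin
of $\gamma$. In the first case $\eta=\gamma+\zeta$, contradicting
Lemma~\ref{l:indec}. In the second, $\partial z_\zeta/\partial z_\eta$
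is nonzero at the point $(1,1)$ of the coordinate plane of $\gamma$ and
$\gamma'$. So $\eta$ and $\zeta$ lie in one block. Since
$\zeta-\eta=j\gamma'-(j+1)\gamma$, this contradicts
Lemma~\ref{l:blocks}(1).

By the claim, all the functions $z_\zeta/z_\gamma$ with $\zeta\in E$ lie
in the polynomial ring
\[
R_\gamma=\CC\bigl[z_\gamma,\ z_\eta/z_\gamma\ :\ \eta\in\tau_\gamma\setminus\{\gamma\}\bigr].
\]
Since $p$ is finite and $R_\gamma$ is normal, $R_\gamma$ also contains
$\CC[S]$. Hence the standard charts of $\widetilde S$ are the affine
spaces $\operatorname{Spec}R_\gamma$, and $M$ is given in them by
$z_\gamma=0$. So $M$ is smooth and embeds in $\PP(V)$. Its tangent space
at $[\gamma]$ is spanned by the directions of the neighbors of $\gamma$.
The graph of $M$ is therefore $\Gamma$. As $\Gamma$ is connected and
each component of $M$ contains a vertex, $M$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
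If $\Pi$ is smooth at the general point of $\Pi_x$, then $|E|=d$ by
Proposition~\ref{p:slice}(3). If $\Pi_x$ is a component of
$\Pi^{sing}$, then $|E|>d$ by Lemma~\ref{l:graph}. Together with
Proposition~\ref{p:slice}(2), this proves (1).

Let $\Pi_x$ be a component of $\Pi^{sing}$. By Lemmas~\ref{l:planes}
and~\ref{l:square}, Theorem~\ref{t:homog} applies to the divisor $M$ of
Proposition~\ref{p:blowup}. So $M$ is a minuscule variety of dimension
$d-1$ whose fixed points are indexed by $E$.

Since $T_M$ is globally generated, the vanishing theorems of Kodaira and
Griffiths \cite[\S7.3]{Laz} give
\[
H^1(M,\OO(k))=H^1(M,T_M(k))=0\qquad(k\ge1).
\]
By a theorem of Grauert \cite[\S4]{Grauert}, a smooth compact divisor
with negative normal bundle $\OO(-1)$ that satisfies these conditions
has a neighborhood isomorphic to a neighborhood of the zero section in
that bundle. Both $S$ and the cone over $M$ are normal. Contracting $M$
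therefore identifies their germs at the vertex.
Proposition~\ref{p:slice}(1) now gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The preimages under $\phi$ of the $H$-orbits stratify $G/P$ by finitely
many smooth varieties. By Kleiman's theorem \cite{Kleiman}, general
translates of these strata meet transversally. So the submersions in the
proof of Proposition~\ref{p:slice} combine to a single submersion, and
the intersection is locally a product of slices and a smooth germ. At a
general point of a component of the singular locus of such a product,
one factor has a generic singularity and the others are smooth. This
proves the first assertion.

The cone over $M$ is rationally smooth only if $M$ has the Betti numbers
of a projective space. Here $\chi(M)=|E|>d=\dim M+1$. So no generic
singularity is rationally smooth. The rationally smooth locus is open,
and therefore it does not meet the singular locus.
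\end{proof}

\begin{example}\label{ex:triple}
Let $a,b\ge2$ and $n\ge a+2b$. Let $F$ and $F'$ be the subspaces of
codimension $b$ in two opposite flags of $\CC^n$. The conditions
\[
V_{a-1}\subset F\cap F',\qquad \dim(V_{a+1}\cap F)\ge a,\qquad
\dim(V_{a+1}\cap F')\ge a
\]
define a Richardson variety in $Fl(a-1,a,a+1,a+b;n)$. Let $\Pi$ be its
image in $Fl(a,a+b;n)$.

Consider a point where $V_a\subset F\cap F'$ and $V_{a+b}$ is transverse
to $F$ and to $F'$. Near it, choose a complement $Q$ of $V_a$ in
$V_{a+b}$. It maps isomorphically onto $\CC^n/F$ and $\CC^n/F'$. The maps
from $V_a$ to these quotients give two elements of
$\operatorname{Hom}(V_a,Q)$, whose entries form part of a local
coordinate system. The variety $\Pi$ is the locus where both maps vanish
on a common hyperplane and take values in a common line. So the
transversal singularity is the cone over the Segre variety
\[
\PP^1\times\PP^{a-1}\times\PP^{b-1}.
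\]
By \cite{Cortez,Man2}, this is not a generic singularity of any Schubert
variety of type A. The smallest instance of the construction lies in
$Fl(2,4;6)$.
\end{example}

\begin{remark}\label{r:B2}
A tangent hyperplane section of the three-dimensional quadric is a
Schubert variety of type $B_2$. At its vertex it is the cone over a
conic, which is rationally smooth and has $|E|=d=2$. So the hypothesis on
$G$ cannot be dropped from Theorem~\ref{main} or
Corollary~\ref{c:main}. The argument breaks down at
Lemma~\ref{l:graph}, where we used that all $\TT$-stable surfaces in $A$
are smooth.
\end{remark}

\end{document}
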